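\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{instability}{Instability Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}

\title[Net Quantization without $c_0$]{Net Quantization without $c_0$ and the Instability of Coefficient Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A semi-normalized basis has the \emph{net quantization property} (NQP) if its integer combinations form a net for the space, and the \emph{coefficient quantization property} (CQP) if this holds uniformly for its finite subfamilies in their spans. We characterize the Banach spaces with an NQP basis. They need not contain $c_0$, which solves a problem of Dilworth, Odell, Schlumprecht and Zs\'ak. When $X$ has a basis and $X^*$ has the bounded approximation property, an NQP basis exists exactly when $c_0$ is a quotient of $X$ and is finitely representable in $X$. We also construct a CQP basis whose normalization fails even the NQP. Hence neither property implies its strong form, which answers further questions of the same authors.
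\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Suppose that $(e_i)$ is a semi-normalized Schauder basis of a Banach space $X$, and that we wish to replace each $x\in X$ by a finite sum $\sum n_i\delta e_i$ with integers $n_i$. The error should be small, uniformly in $x$, once the step $\delta$ is small. Two questions arise. Which spaces have a basis for which this can be done? And if it can be done, does it matter that every coefficient is quantized with exactly the same step?

These questions come from the work of Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ}. In their terminology, a basis which allows such an approximation has the \emph{Net Quantization Property} (NQP). It has the \emph{Coefficient Quantization Property} (CQP) if the approximation never needs to enlarge the support of a finitely supported vector. The \emph{strong} forms of the two properties, the SNQP and the SCQP, allow an arbitrary $\delta$-net of $\R$ to be prescribed for each coefficient in place of $\delta\Z$. The definitions are recalled in Section~\ref{sec:def}.

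It is proved in \cite{DOSZ} that a space with a basis has a CQP basis if and only if it contains $c_0$. Problem~5.16 of that paper, its main open question on the NQP, asks whether an NQP basis also forces a copy of $c_0$. Two necessary conditions are known. The biorthogonal functionals of an NQP basis have a subsequence equivalent to the unit vector basis of $\ell_1$ \cite[Theorem~6.8]{DOSZ}. Casazza and the same four authors \cite{CDOSZ} then showed that $\ell_1$ has no NQP basis, by a volume argument which excludes finite cotype. In the other direction, H\'ajek and Medina \cite{HM} used a different kind of quantization, carried out in an ambient $\ell_\infty$-space, to study nets in $\mathcal L_\infty$-spaces.

Our first result determines the spaces with an NQP basis.

\begin{maintheorem}
For an infinite-dimensional Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a semi-normalized basis with the NQP;
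\item[(b)] $X$ has a normalized basis with the SNQP;
\item[(c)] $X$ has no finite cotype, and $X$ has a basis $(b_n)$ with $\ell_1\hookrightarrow[(b_n^*)]$.
\end{itemize}
If $X$ has a basis and $X^*$ has the bounded approximation property, then these conditions are also equivalent to:
\begin{itemize}
\item[(d)] $c_0$ is isomorphic to a quotient of $X$ and is finitely representable in $X$.
\end{itemize}
\end{maintheorem}

The principal implication, (c)~$\Rightarrow$~(b), is Theorem~\ref{thm:existence}. The proof is completed in Section~\ref{sec:char}, which also contains examples. Every separable infinite-dimensional $\mathcal L_\infty$-space has an SNQP basis, and so does the Schur space $(\sum\oplus\ell_\infty^n)_1$. Thus Problem~5.16 of \cite{DOSZ} has a negative answer. A space with an unconditional basis has an NQP basis exactly when it is nonreflexive and has no finite cotype. We also show that (d) does not imply (a) for all spaces with a basis.

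Section~\ref{sec:instability} concerns the second question. By the Main Theorem and \cite{DOSZ}, passing from either property to its strong form does not change the class of spaces with such a basis. For an individual basis, however, an arbitrarily small variation of the steps can be fatal.

\begin{instability}
{\rm (a)} There is a basis $(x_i)$ with the CQP such that $\|x_i\|\to1$ and the normalized basis $(x_i/\|x_i\|)$ fails the NQP.

{\rm (b)} Every Banach space with a CQP basis has a CQP basis $(x_i)$ such that $(t_ix_i)$ fails the CQP for some positive scalars $t_i\to1$.
\end{instability}

Consequently the CQP does not imply the SCQP, the NQP does not imply the SNQP, and the CQP is not preserved by normalization. These questions were posed in \cite[Problems~2.14 and Question~7.1]{DOSZ}. The underlying finite-dimensional fact is that the hereditary discrepancy of a matrix can grow by an arbitrarily large factor when its columns are multiplied by numbers arbitrarily close to one. This, and a consequence for coverings by convex bodies, are discussed in Section~\ref{sec:finite}.

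Sections~\ref{sec:existence} and \ref{sec:char} can be read independently of Sections~\ref{sec:instability} and \ref{sec:finite}.

All spaces are real, and \cite{LT} is our reference for standard facts. We write $Ba(X)$ for the closed unit ball, $[(x_i)]$ for the closed linear span, and $Y\hookrightarrow X$ if $Y$ is isomorphic to a subspace of $X$. A \emph{basis} means a semi-normalized Schauder basis, and $(b_n^*)$ denotes the sequence biorthogonal to $(b_n)$. We abbreviate `finite-dimensional decomposition' to FDD and `bounded approximation property' to BAP. If the terms of an FDD have bases with uniformly bounded basis constants, then listing these bases consecutively gives a Schauder basis of the space. By the Maurey--Pisier theorem \cite{MP}, $X$ has no finite cotype if and only if $c_0$ is finitely representable in $X$, that is, $X$ contains almost isometric copies of every $\ell_\infty^N$.

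\section{The Quantization Properties}\label{sec:def}

A set $S$ is \emph{$R$-dense} in a set $A$ if each point of $A$ is within distance $R$ of some point of $S$. By a \emph{$\delta$-net} we mean a $\delta$-dense subset of $\R$ which contains $0$. For a sequence $\overline D=(D_i)$ of such sets, $\mathcal F_{\overline D}((e_i))$ denotes the set of finite sums $\sum d_ie_i$ with $d_i\in D_i$. We write $\mathcal F((e_i))$ when every $D_i$ equals $\Z$.

\begin{definition}
Let $(e_i)$ be a basis of $X$.

(a) $(e_i)$ has the \emph{NQP} if $\mathcal F((e_i))$ is $R$-dense in $X$ for some $R$. It has the \emph{SNQP} if there is an $R$ such that $\mathcal F_{\overline D}((e_i))$ is $R$-dense in $X$ for every sequence $\overline D$ of $1$-nets.

(b) $(e_i)$ has the \emph{CQP} if there is an $R$ such that $\mathcal F((e_i)_{i\in I})$ is $R$-dense in $[(e_i)_{i\in I}]$ for every finite $I\subset\N$. It has the \emph{SCQP} if the same holds for $\mathcal F_{\overline D}$, with one $R$ for all sequences $\overline D$ of $1$-nets.
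\end{definition}

\begin{remarks}\label{rem:basic}
(i) By homogeneity, step $1$ and error $R$ can be replaced by step $\delta$ and error $\delta R$. So these definitions agree with those of \cite{DOSZ}.

(ii) All four properties are preserved by isomorphisms. Each strong form implies the ordinary one, the CQP implies the NQP, and the SCQP implies the SNQP.

(iii) If $0<\inf t_i\le\sup t_i<\infty$, then the SNQP and the SCQP pass from $(e_i)$ to $(t_ie_i)$. Indeed, $t_iD_i$ is a $(\sup_j t_j)$-net whenever $D_i$ is a $1$-net.
\end{remarks}

To verify the CQP we shall use the rounding lemma of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lemma}\label{lem:LSV}
Let $x_1,\dots,x_N$ be vectors in a normed space. Suppose that for every $I\subseteq\{1,\dots,N\}$ there are signs with $\|\sum_{i\in I}\pm x_i\|\le R$. Then for all real $c_1,\dots,c_N$ there are $n_i\in\{\lfloor c_i\rfloor,\lceil c_i\rceil\}$ with $\|\sum(c_i-n_i)x_i\|\le R$.
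\end{lemma}

\begin{proof}
Discard the integer $c_i$ and reduce the others modulo $1$. By continuity we may assume that $c_i\in2^{-k}\Z\cap[0,1]$ for some $k\ge1$. Let $I$ be the set on which $2^kc_i$ is odd, and change each $c_i$, $i\in I$, by $\pm2^{-k}$, using the signs given for $I$. The new coefficients lie in $2^{-k+1}\Z\cap[0,1]$, and $\sum c_ix_i$ has moved by at most $2^{-k}R$. After $k$ such steps all coefficients are $0$ or $1$, and the total displacement is at most $R$.
\end{proof}

\section{Existence of SNQP Bases}\label{sec:existence}

\begin{theorem}\label{thm:existence}
Suppose that $X$ has no finite cotype and has a basis $(b_n)$ with $\ell_1\hookrightarrow[(b_n^*)]$. Then $X$ has a normalized basis with the SNQP.
\end{theorem}

Here is the plan. We split $X$ into finite-dimensional blocks, each containing a large copy of $\ell_\infty^N$. In each block we choose a basis which sends almost all of the quantization error into that copy. In \cite[Theorem~4.1]{DOSZ} the copies span $c_0$, so the errors have a bounded sum. That is not available here. Instead we introduce a deliberate extra error in each block, which depends on the errors already made. It is chosen so that the total error stays close to a partial sum of an element of $Ba(X^{**})$.

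The first lemma is a variant of the construction in \cite[Section~4]{DOSZ}, which goes back to Wojtaszczyk \cite{W}.

\begin{lemma}\label{lem:finite}
Let $H$ have a normalized basis $(h_i)_{i=1}^d$ with basis constant at most $K$, and let $L\in\N$. Then $H\oplus_\infty\ell_\infty^{dL}$ has a normalized basis $(u_j)$, with basis constant at most $5K$, such that the following holds. For every family $\overline D$ of $1$-nets and every $x\in H\oplus_\infty\ell_\infty^{dL}$ there is $y\in\mathcal F_{\overline D}((u_j))$ with
$$x-y=(h,g),\qquad \|h\|\le d/L,\qquad\|g\|_\infty\le3.$$
\end{lemma}

\begin{proof}
Let $g_{i,l}$ ($i\le d$, $l\le L$) be the unit vectors of $\ell_\infty^{dL}$. Set
$$u_{i,l}=g_{i,l}+\frac{h_i}{L}\quad(l\le L),\qquad u_{i,L+1}=\sum_{l=1}^Lg_{i,l},$$
and order these unit vectors lexicographically. They form a basis because $h_i=\sum_{l\le L}u_{i,l}-u_{i,L+1}$. If $x=\sum a_{i,l}u_{i,l}$, then the coefficient of $h_i$ in $x$ is $c_i=L^{-1}\sum_{l\le L}a_{i,l}$, and that of $g_{i,l}$ is $a_{i,l}+a_{i,L+1}$.

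Suppose that $\|x\|\le1$. Then $|c_i|\le2K$, and averaging over $l$ gives $|c_i+a_{i,L+1}|\le1$. Hence $|a_{i,L+1}|\le2K+1$ and $|a_{i,l}|\le2K+2$. So every partial sum of the expansion of $x$ has norm at most $K+(2K+2)\le5K$.

Now let $x$ be arbitrary. For each $i$ choose $d_{i,1},\dots,d_{i,L}$ successively from their nets so that $|\sum_{l\le m}(a_{i,l}-d_{i,l})|\le1$ for all $m\le L$. Then $|a_{i,l}-d_{i,l}|\le2$. Finally choose $d_{i,L+1}$ within $1$ of $a_{i,L+1}$. The vector $y=\sum d_{i,l}u_{i,l}$ is as required.
\end{proof}

For the rest of the section $X$ and $(b_n)$ are as in Theorem~\ref{thm:existence}. We normalize $(b_n)$ and denote its basis constant by $K$. The basis projections extend to maps
$$P_n\colon X^{**}\to X,\qquad P_nw=\sum_{j\le n}w(b_j^*)b_j,$$
which have norm at most $K$ and are weak-star to norm continuous.

Take a sequence in $[(b_n^*)]$ equivalent to the unit vector basis of $\ell_1$. After passing to differences along a subsequence, it is coordinatewise null. The Bessaga--Pe\l czy\'nski selection principle and a scaling now give a block sequence $(\varphi_i)$ of $(b_n^*)$ and a constant $M$ with
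\begin{equation}\label{eq:l1}
\sum|a_i|\le\Big\|\sum a_i\varphi_i\Big\|\le M\sum|a_i|\qquad((a_i)\in c_{00}).
\end{equation}
Thus the values of the $\varphi_i$ at a point of $Ba(X^{**})$ can be prescribed freely in $[-1,1]$. We need to prescribe them in stages, without knowing the later values and almost without disturbing the coordinates already used. The usual Zorn's lemma construction of an irreducible map makes this possible.

\begin{lemma}\label{lem:steer}
There is a nonempty convex set $W\subseteq Ba(X^{**})$ with the following property. For all $n\in\N$ and $\eta>0$ there is $m\in\N$ such that, for every $w\in W$ and $t\in[-1,1]^{\N}$, some $w'\in W$ satisfies
$$\|P_n(w'-w)\|\le\eta\qquad\text{and}\qquad w'(\varphi_i)=t_i\quad(i>m).$$
\end{lemma}

\begin{proof}
Let $\Omega=[-1,1]^{\N}$, with the product topology, and let $\pi(w)=(w(\varphi_i))_i$. Consider the weak-star compact subsets of $Ba(X^{**})$ whose image under $\pi$ is $\Omega$. Such sets exist by \eqref{eq:l1} and the Hahn--Banach theorem. By compactness, the intersection of a chain of them is again such a set. So there is a minimal one, $W_0$.

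Let $U$ be a nonempty relatively open subset of $W_0$. By minimality, $\Omega\setminus\pi(W_0\setminus U)$ is a nonempty open subset of $\Omega$, and it is contained in $\pi(U)$. A basic open set restricts only finitely many coordinates. Hence there is $m(U)$ such that every $t\in\Omega$ agrees with some point of $\pi(U)$ in all coordinates $i>m(U)$.

Cover $W_0$ by finitely many nonempty relatively open sets $U$ with $\operatorname{diam}P_n(U)\le\eta$, and let $m$ be the largest of the numbers $m(U)$. The assertion then holds for $W_0$. It passes to the convex hull $W$ of $W_0$: apply it, with the same $t$, to each term of a convex combination.
\end{proof}

The sequence $(\varphi_i)$ need not be related in any way to the copies of $\ell_\infty^N$ in $X$. The next lemma links them through the choice of the projections onto these copies. Put $C=1+(2K+1)M$.

\begin{lemma}\label{lem:block}
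Let $n,N\in\N$ and $\eta>0$. There exist $n'>n$ and operators
$$J\colon\ell_\infty^N\to B,\qquad T\colon B\to\ell_\infty^N,\qquad\text{where } B=[(b_j)_{n<j\le n'}],$$
such that:
\begin{itemize}
\item[(i)] $TJ$ is the identity, $\|J\|\le2$ and $\|T\|\le C$;
\item[(ii)] for all $w\in W$ and $t\in Ba(\ell_\infty^N)$ there is $w'\in W$ with $\|P_n(w'-w)\|\le\eta$ and $T(P_{n'}-P_n)w'=t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be given by Lemma~\ref{lem:steer}. Choose $m<i_1<\dots<i_N$ and $n''$ so that all the $\varphi_{i_l}$ are supported in $(n,n'']$. The space $[(b_j)_{j>n''}]$ has finite codimension in $X$, so it has no finite cotype. After a small perturbation we obtain $n'>n''$ and an operator $J\colon\ell_\infty^N\to[(b_j)_{n''<j\le n'}]$ with $\|a\|_\infty\le\|Ja\|\le2\|a\|_\infty$. By the Hahn--Banach theorem $J^{-1}$ extends to $\Psi\colon B\to\ell_\infty^N$ with $\|\Psi\|\le1$. Define
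$$Tx=\Psi x+(2K+1)\big(\varphi_{i_l}(x)\big)_{l=1}^N\qquad(x\in B).$$
The $\varphi_{i_l}$ vanish on the range of $J$, so (i) holds.

Fix $w\in W$ and consider the convex set
$$\Gamma=\{T(P_{n'}-P_n)w'\colon w'\in W,\ \|P_n(w'-w)\|\le\eta\}.$$
For $\vp\in\{-1,1\}^N$, Lemma~\ref{lem:steer} provides such a $w'$ with $w'(\varphi_{i_l})=\vp_l$ for all $l$. The vector $x=(P_{n'}-P_n)w'$ satisfies $\varphi_{i_l}(x)=\vp_l$ and $\|\Psi x\|_\infty\le2K$. Hence $\Gamma$ contains a point $a^\vp=Tx$ with $\vp_la^\vp_l\ge1$ for all $l$. It follows that $\max_\vp\langle\xi,a^\vp\rangle\ge\|\xi\|_1$ for every $\xi\in\R^N$. By separation, the convex hull of the $a^\vp$ contains $Ba(\ell_\infty^N)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{Step 1: the decomposition.} Put $n_0=1$, $B_0=[b_1]$, $Q_0=P_1$, $N_0=0$, and let $J_0$ and $T_0$ be zero. For $k=1,2,\dots$ in turn, let
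$$d_k=\dim B_{k-1},\qquad L_k=2^kd_k,\qquad N_k=N_{k-1}+d_kL_k.$$
Apply Lemma~\ref{lem:block} with $n=n_{k-1}$, $N=N_k$ and $\eta=2^{-k}$ to obtain $n_k$, $B_k$, $J_k$ and $T_k$, and put $Q_k=P_{n_k}-P_{n_{k-1}}$. For $k\ge0$ let $\Pi_k=J_kT_kQ_k$. Both $Q_k$ and $\Pi_k$ are defined on $X^{**}$, and $\Pi_0=0$. For $k\ge1$ set
$$F_k=(Q_{k-1}-\Pi_{k-1})X=\ker T_{k-1},\qquad G_k=\Pi_kX,\qquad E_k=F_k\oplus G_k.$$
Thus $B_0=F_1$ and $B_k=G_k\oplus F_{k+1}$. The sequence $(E_k)$ is an FDD of $X$, since its partial sum projections $P_{n_{k-1}}+\Pi_k$ are uniformly bounded.

\emph{Step 2: the basis.} Identify $\ell_\infty^{N_k}$ with $\ell_\infty^{N_{k-1}}\oplus_\infty\ell_\infty^{d_kL_k}$, and define
$$U_k\colon B_{k-1}\oplus_\infty\ell_\infty^{d_kL_k}\to E_k,\qquad U_k(h,g)=(h-J_{k-1}T_{k-1}h)+J_k(T_{k-1}h,g).$$
This map is invertible. If $z\in E_k$ and $T_kQ_kz=(s,g)$, then $U_k^{-1}z=(Q_{k-1}z+J_{k-1}s,g)$. In particular $\|U_k\|$ and $\|U_k^{-1}\|$ are bounded independently of $k$. Apply Lemma~\ref{lem:finite} to $H=B_{k-1}$ and $L=L_k$, and transfer the resulting basis to $E_k$ by $U_k$. Listing these bases consecutively gives a semi-normalized basis $(e_i)$ of $X$.

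Fix a sequence $\overline D$ of $1$-nets and put $A=1+2C$, so that $A\ge\max(C,3)$. Lemma~\ref{lem:finite} and the formula for $U_k$ show that for every $z\in E_k$ there is $y\in E_k\cap\mathcal F_{\overline D}((e_i))$ with
\begin{equation}\label{eq:local}
z-y=A(f+J_kt),\qquad\|f\|\le2^{-k},\qquad t\in Ba(\ell_\infty^{N_k}).
\end{equation}

\emph{Step 3: the quantization.} Let $x=\sum_{k=1}^px_k$ with $x_k\in E_k$. Choose any $w_0\in W$. Given $w_{k-1}\in W$, apply \eqref{eq:local} to the vector
$$z=x_k-A(Q_{k-1}-\Pi_{k-1})w_{k-1}\in E_k$$
to obtain $y_k$, $f_k$ and $t_k$. By Lemma~\ref{lem:block}(ii) there is $w_k\in W$ with
\begin{equation}\label{eq:close}
\|P_{n_{k-1}}(w_k-w_{k-1})\|\le2^{-k}
\end{equation}
and $T_kQ_kw_k=t_k$. Then $\Pi_kw_k=J_kt_k$, so
$$x_k-y_k=A\big(f_k+Q_{k-1}w_{k-1}+\Pi_kw_k-\Pi_{k-1}w_{k-1}\big).$$
The vector $y=\sum_{k=1}^py_k$ belongs to $\mathcal F_{\overline D}((e_i))$, and
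$$x-y=A\Big(\sum_{k=1}^pf_k+\sum_{k=0}^{p-1}Q_kw_k+J_pt_p\Big).$$
Summation by parts gives
$$\sum_{k=0}^{p-1}Q_kw_k=P_{n_{p-1}}w_{p-1}-\sum_{k=1}^{p-1}P_{n_{k-1}}(w_k-w_{k-1}),$$
and this has norm at most $K+1$ by \eqref{eq:close}. Hence $\|x-y\|\le A(K+4)$.

The vectors $x$ considered are dense in $X$, and the bound does not depend on $\overline D$. So $(e_i)$ has the SNQP. By Remarks~\ref{rem:basic}(iii), so does its normalization.
\end{proof}

\section{The Spaces with an NQP Basis}\label{sec:char}

\subsection{Proof of the Main Theorem}
The two necessary conditions below are due to \cite{DOSZ} and \cite{CDOSZ}, respectively. We give short proofs for completeness.

\begin{proposition}\label{prop:necessary}
Let $(e_i)$ be an NQP basis of an infinite-dimensional space $X$. Then {\rm (i)} a subsequence of $(e_i^*)$ is equivalent to the unit vector basis of $\ell_1$, and {\rm (ii)} $X$ has no finite cotype.
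\end{proposition}

\begin{proof}
Let $\mathcal F((e_i))$ be $R$-dense and let $K$ be the basis constant. The sequence $(e_i^*)$ is bounded.

(i) Given real numbers $\theta_i$, choose $y_n\in\mathcal F((e_i))$ with $\|\sum_{i\le n}\theta_ie_i-y_n\|\le R$. A weak-star cluster point $w\in X^{**}$ of these differences satisfies $w(e_i^*)\in\theta_i+\Z$ for all $i$. We may let $\theta_i$ alternate between $0$ and $1/2$ along any given subsequence. So no subsequence of $(e_i^*)$ is weakly Cauchy, and Rosenthal's $\ell_1$ theorem \cite{R} applies.

(ii) Identify $X_n=[(e_i)_{i\le n}]$ with $\R^n$. Since $\Z^n$ is $KR$-dense in $X_n$, the volume of $Ba(X_n)$ is at least $(KR)^{-n}$. Let $\gamma$ be a standard Gaussian vector in $\R^n$, and let $x(\gamma)$ be a measurably chosen maximizer of $\langle\gamma,\cdot\rangle$ on $Ba(X_n)$. Put $z_i=\E\,\gamma_ix(\gamma)$. Urysohn's inequality \cite[Chapter~1]{P3} gives
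$$\sum_{i=1}^ne_i^*(z_i)=\E\langle\gamma,x(\gamma)\rangle\ge cn,$$
with $c>0$ independent of $n$. On the other hand, the Gaussian projection on $L_2(X_n)$ has norm $O(\log n)$ by Pisier's $K$-convexity estimate \cite[Chapter~2]{P3}. Thus $(\E\|\sum\gamma_iz_i\|^2)^{1/2}=O(\log n)$. If $X$ had cotype $q<\infty$, we would get $\sum\|z_i\|=O(n^{1-1/q}\log n)$, a contradiction.
\end{proof}

The next proposition uses the method of Johnson, Rosenthal and Zippin \cite{JRZ} for constructing shrinking bases.

\begin{proposition}\label{prop:JRZ}
Suppose that $X$ has a basis and $X^*$ has the BAP. For every separable subspace $Y\subseteq X^*$ there is a basis $(e_n)$ of $X$ with $Y\subseteq[(e_n^*)]$.
\end{proposition}

\begin{proof}
Let $(b_n)$ be a basis of $X$, with projections $P_n$ and basis constant $K$. By local reflexivity, the BAP of $X^*$ can be realized by adjoint operators (see \cite[Section~3]{JRZ}). That is, there is $\lambda$ such that, for every finite set of functionals $v_j$ and every $\vp>0$, some finite rank operator $L$ on $X$ satisfies $\|L\|\le\lambda$ and $\|v_j-v_jL\|<\vp$ for all $j$.

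Let $V\subset X^*$ have a basis $v_1,\dots,v_d$, and choose biorthogonal vectors $x_1,\dots,x_d$ in the linear span of $(b_n)$. With $L$ as above, put
$$L'x=P_nLx+\sum_{j=1}^d v_j(x-P_nLx)\,x_j,\qquad S=P_n+L'(I-P_n).$$
Then $v_jL'=v_j$ for all $j$. If $\vp$ is small enough, then for all large $n$ we have $\|L'\|\le K\lambda+1$ and $L'X\subseteq P_nX$. So $S$ is a projection onto $P_nX$, its adjoint is the identity on $V$, and its norm is bounded in terms of $K$ and $\lambda$.

Let $(y_k)$ be dense in $Y$, and put $n_0=0$ and $S_0=0$. Applying this construction to $V=S_{k-1}^*X^*+[y_k]$ for $k=1,2,\dots$, we obtain $n_k>n_{k-1}$ and uniformly bounded projections $S_k$ onto $P_{n_k}X$. They satisfy $S_kS_{k-1}=S_{k-1}S_k=S_{k-1}$, so the spaces $(S_k-S_{k-1})X$ form an FDD of $X$. The operator $I-S_{k-1}$ maps $[(b_n)_{n_{k-1}<n\le n_k}]$ onto $(S_k-S_{k-1})X$, with inverse $I-P_{n_{k-1}}$. Hence the vectors $e_n=(I-S_{k-1})b_n$, $n_{k-1}<n\le n_k$, form a basis of $X$. Finally, $y_k\in S_k^*X^*=[(e_n^*)_{n\le n_k}]$.
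\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication (b)~$\Rightarrow$~(a) is trivial, (a)~$\Rightarrow$~(c) follows from Proposition~\ref{prop:necessary}, and (c)~$\Rightarrow$~(b) is Theorem~\ref{thm:existence}.

If (a) holds, then the subsequence $(e_{n_i}^*)$ from Proposition~\ref{prop:necessary}(i) is weak-star null. So $x\mapsto(e^*_{n_i}(x))$ maps $X$ into $c_0$, and it is onto because its adjoint is an embedding. Together with Proposition~\ref{prop:necessary}(ii) this gives (d). Conversely, (d) implies that $\ell_1\hookrightarrow X^*$. Under the additional hypotheses, Proposition~\ref{prop:JRZ} then gives (c).
\end{proof}

\subsection{Examples}

\begin{corollary}
Every separable infinite-dimensional $\mathcal L_\infty$-space has a normalized basis with the SNQP.
\end{corollary}

\begin{proof}
Such a space has no finite cotype and has a basis \cite{JRZ}. Its dual is an $\mathcal L_1$-space, so it has the BAP and contains $\ell_1$ \cite{LR}. Apply Proposition~\ref{prop:JRZ} and Theorem~\ref{thm:existence}.
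\end{proof}

This covers the spaces of Bourgain and Delbaen \cite{BD}, which do not contain $c_0$. It also covers the hereditarily indecomposable space of Argyros and Haydon \cite{AH}. So a space with an SNQP basis need not contain any unconditional basic sequence.

\begin{corollary}
An infinite-dimensional space $X$ with an unconditional basis has an NQP basis if and only if it is nonreflexive and has no finite cotype.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:necessary}. If $X$ is nonreflexive, then by James's theory of unconditional bases it has a complemented subspace $Z$ isomorphic to $c_0$ or $\ell_1$. Hence $X$ is isomorphic to $X\oplus Z$. By Proposition~\ref{prop:JRZ}, $Z$ has a basis whose biorthogonal functionals span a space containing $\ell_1$. Interlacing it with a basis of $X$ gives condition (c) of the Main Theorem.
\end{proof}

For instance, $(\sum\oplus\ell_\infty^n)_1$ has an SNQP basis. So does $\ell_1\oplus(\sum\oplus\ell_\infty^n)_2$, although neither summand has an NQP basis. These bases are necessarily conditional, by \cite[Theorem~5.11]{DOSZ}.

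The last example shows that the hypothesis on $X^*$ in the Main Theorem cannot be omitted.

\begin{proposition}
There is a space $X$ with a basis which satisfies condition {\rm (d)} of the Main Theorem but has no NQP basis.
\end{proposition}

\begin{proof}
Pisier \cite{P1} constructed a separable space $Y$ containing $\ell_1$ such that $Y$ and $Y^*$ have cotype $2$. Since $Y^*$ maps onto $\ell_\infty$, it contains $\ell_1$, so $c_0$ is a quotient of $Y$ \cite{JR}. As $Y^*$ and $Y^{**}$ have cotype $2$, every finite rank operator $u$ on $Y^*$ factors through a Hilbert space with constant at most $C_Y\|u\|$ \cite[Theorem~4.1]{P2}. By a theorem of Lindenstrauss \cite{L}, there is a space $Z$ with a shrinking basis such that $Y$ is a quotient of $Z^*$ and $Z^{**}$ is isomorphic to $Z\oplus Y^*$.

Let $X=Z^*\oplus(\sum\oplus\ell_\infty^n)_2$. This space has a basis and satisfies (d). We may write $X^*=H\oplus Y^*$, where $H$ has a separable dual. Let $\Pi$ be the associated projection onto $Y^*$.

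Suppose that $X$ has an NQP basis $(e_n)$, with projections $P_n$ and basis constant $K$. Then $[(e_n^*)]$ contains a sequence $(\varphi_i)$ satisfying \eqref{eq:l1}. Choose $\eta>0$ with $((K+1)\|\Pi\|+1)\eta\le1/2$. Since $H$ does not contain $\ell_1$, we may pass to $\ell_1$-normalized blocks and assume that the vectors $y_i=\Pi\varphi_i$ satisfy $\|y_i-\varphi_i\|\le\eta$.

Given $m$, choose $n$ with $\|P_n^*\varphi_i-\varphi_i\|\le\eta$ for $i\le m$, and let $u=\Pi P_n^*|_{Y^*}$. Then $\|uy_i-\varphi_i\|\le1/2$ for $i\le m$. So both $(y_i)_{i\le m}$ and $(uy_i)_{i\le m}$ are equivalent to the unit vector basis of $\ell_1^m$, uniformly in $m$. But $u$ has finite rank and $\|u\|\le K\|\Pi\|$. Factoring $u$ shows that the spaces $\ell_1^m$ are uniformly isomorphic to Hilbert spaces, which is false.
\end{proof}

\section{Instability of the CQP}\label{sec:instability}

Both parts of the Instability Theorem come from the following construction. Call a vector of $\R^n$ \emph{odd} if all its coordinates are odd integers, and let $(e_i)$ denote the unit vectors.

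\begin{proposition}\label{prop:seminorm}
Let $r\in\N$ and $n=3^{4r^2}$. There are a polyhedral seminorm $p$ on $\R^n$ and weights $a_1,\dots,a_n\in[1,1+1/r]$ such that:
\begin{itemize}
\item[(i)] $p(y)\le2\|y\|_1$ for all $y$;
\item[(ii)] $p(y)\ge r+1$ for every odd $y$;
\item[(iii)] for every $I\subseteq\{1,\dots,n\}$ there are signs with $p(\sum_{i\in I}\pm a_ie_i)\le6$.
\end{itemize}
\end{proposition}

The seminorm is a sum of $r+1$ terms, one for each level of a tree, and parity forces each term to be at least $1$ on an odd vector. The weights remove this obstruction at any node where $I$ is well spread among the successors. Where $I$ is not well spread, the contribution of the lower levels is halved, and this pays for the obstruction.

\begin{proof}
Put $L=2r3^r$ and $q=81^r$. Then $q$ is an odd multiple of $3$, and $q\ge12rL$. Consider the tree of sequences $v$ in $\{1,\dots,q\}$ of length $0\le|v|\le r$. We index the coordinates of $\R^n$ by its $q^r=n$ leaves. Let $\Lambda_v$ be the set of leaves which extend $v$, and let $S_v(y)=\sum_{i\in\Lambda_v}y_i$. Define $p_v(y)=|y_v|$ if $v$ is a leaf, and otherwise
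\begin{equation}\label{eq:rec}
p_v(y)=|S_v(y)|+\frac1q\sum_{j=1}^qp_{vj}(y).
\end{equation}
Thus $p_v(y)$ depends only on the coordinates in $\Lambda_v$. We set
$$p(y)=p_\emptyset(y)=\sum_vq^{-|v|}|S_v(y)|.$$
For $i\in\Lambda_v$ we have $p_v(e_i)\le\sum_{k\ge0}q^{-k}\le2$, which gives (i). Every $\Lambda_v$ has odd cardinality, so $|S_v(y)|\ge1$ for all $v$ when $y$ is odd. This gives (ii).

Let $\alpha(j)\in\{0,1,2\}$ be the residue of $j$ modulo $3$. For a leaf $i=(i_1,\dots,i_r)$ define
$$a_i=1+\frac1r\sum_{l=1}^r\alpha(i_l)3^{-l}.$$
By the uniqueness of finite ternary expansions,
\begin{equation}\label{eq:gap}
\frac2L\le|a_i-a_{i'}|\le\frac1r\qquad\text{if $\alpha(i_l)\ne\alpha(i'_l)$ for some $l$.}
\end{equation}
Call a vector of the form $\sum_{i\in I}\pm a_ie_i$ a \emph{signing} of $I$. Assertion (iii) follows from the case $v=\emptyset$ of the next claim.

\smallskip
\textit{Claim:} If $|v|=r-h$, then every $I\subseteq\Lambda_v$ has a signing $y$ with $|S_v(y)|\le2$ and $p_v(y)\le\beta_h:=4+2h/r$.

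\smallskip
\textit{Proof of the Claim:} The case $h=0$ is clear, since $a_i\le2$. Let $h\ge1$ and assume the Claim for $h-1$.

First consider any $I'\subseteq\Lambda_v$. Choose a signing of each $I'\cap\Lambda_{vj}$ as in the Claim. Add these vectors one at a time, each multiplied by $\pm1$ so that the running value of $S_v$ stays in $[-2,2]$. This produces a signing $y'$ of $I'$ with
\begin{equation}\label{eq:crude}
|S_v(y')|\le2,\qquad\frac1q\sum_{j=1}^qp_{vj}(y')\le\theta(I')\beta_{h-1},
\end{equation}
where $\theta(I')$ is the proportion of those $j$ for which $I'$ meets $\Lambda_{vj}$.

Now partition $I$ into sets $I_0,I_1,I_2$, where $I_c$ is the union of the sets $I\cap\Lambda_{vj}$ with $\alpha(j)=c$.

\textit{Case 1: at most one of the three sets has $L$ or more elements.} Then $\theta(I)\le1/3+2L/q\le1/2$. By \eqref{eq:rec} and \eqref{eq:crude}, with $I'=I$, we get $p_v(y')\le2+\beta_{h-1}/2\le\beta_h$. So $y=y'$ works.

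\textit{Case 2: two of the three sets have $L$ or more elements.} Choose distinct leaves $s_1,\dots,s_L$ from one of them and distinct leaves $t_1,\dots,t_L$ from the other. Let $I'$ be the rest of $I$, and let $y'$ be as in \eqref{eq:crude}. We take
$$y=y'+\sum_{l=1}^L\vp_l(a_{s_l}e_{s_l}-a_{t_l}e_{t_l}),$$
choosing the signs $\vp_l$ successively so that the contribution of each new term to $S_v$ is opposite in sign to the running value. By \eqref{eq:gap}, a running value of modulus $\rho$ is followed by one of modulus at most $\max(\rho-2/L,1/r)$. After $L$ steps we have $|S_v(y)|\le1/r$. Since $\|y-y'\|_1\le4L$, formula \eqref{eq:rec} gives
$$p_v(y)\le\frac1r+\beta_{h-1}+\frac{8L}{q}\le\beta_{h-1}+\frac2r=\beta_h.$$
This proves the Claim and the proposition.
\end{proof}

\begin{proof}[Proof of the Instability Theorem]
For each $r$ let $n$, $p$ and $(a_i)$ be as in Proposition~\ref{prop:seminorm}. Note that $p(y)\le2n\|y\|_\infty$.

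(a) Let $X_r$ be the space of all $y=(y^1,\dots,y^{2n})$ with $y^j\in\R^n$, normed by
$$\|y\|=\max\Big\{\|y\|_\infty,\ \frac1{2n}\sum_{j=1}^{2n}p(y^j)\Big\}.$$
Its unit vectors have norm one. List those of $y^1$ first, then those of $y^2$, and so on. A basis projection cuts at most one $y^j$, and the cut vector contributes at most $\|y\|_\infty$ to the average. So the basis constant is at most $2$. Give each unit vector the weight of the corresponding coordinate of $\R^n$.

Let $X=(\sum_r\oplus X_r)_0$. Listing the bases of the $X_r$ consecutively gives a normalized basis $(e_i)$ of $X$, with weights $a_i\to1$. Put $x_i=a_ie_i$. Apply Proposition~\ref{prop:seminorm}(iii) in each copy of $\R^n$ separately. It shows that every finite $I\subset\N$ has signs with $\|\sum_{i\in I}\pm x_i\|\le6$. By Lemma~\ref{lem:LSV}, $(x_i)$ has the CQP with $R=6$.

Let $z_r$ be half the sum of the unit vectors of $X_r$. For any $y\in\mathcal F((e_i))$, the component of $2(z_r-y)$ in $X_r$ is odd. By Proposition~\ref{prop:seminorm}(ii),
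\begin{equation}\label{eq:far}
\|z_r-y\|\ge\frac{r+1}2.
\end{equation}
Hence $(e_i)=(x_i/\|x_i\|)$ fails the NQP.

(b) We first build an example in $c_0$. The average in (a) is replaced by sums along the branches of a tree, and a bad branch is chosen adaptively, as in Hoffman's example in discrepancy theory (see \cite[Chapter~4]{M}).

Write $p=\max_{\phi\in\Phi}\phi$, where $\Phi$ is a finite symmetric set of linear functionals. Let $\mathcal T$ be the tree of sequences $\tau=(\tau_1,\dots,\tau_k)$ in $\Phi$ with $0\le k\le2n$, and let $\tau|j$ denote the initial segment of length $j$. Let $Y_r$ be the space of families $x=(z_\tau,y^\tau)_{\tau\in\mathcal T}$, where $z_\tau\in\R$ and $y^\tau\in\R^n$. Put
$$s_\tau(x)=\sum_{j=0}^{|\tau|}z_{\tau|j}+\frac1{2n}\sum_{j=0}^{|\tau|-1}\tau_{j+1}(y^{\tau|j}),\qquad
\|x\|=\max_{\tau\in\mathcal T}\max\{|s_\tau(x)|,\|y^\tau\|_\infty\}.$$
The map $x\mapsto(s_\tau(x),y^\tau)_\tau$ is a linear bijection, so $Y_r$ is isometric to some $\ell_\infty^N$. The unit vectors for the coordinates $z_\tau$ and $y^\tau_i$ have norm one.

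Enumerate $\mathcal T$ by increasing length, and for each $\tau$ list $z_\tau$ followed by the coordinates of $y^\tau$. Let $P$ be a nonzero basis projection and let $\tau\in\mathcal T$. Let $\sigma$ be the longest initial segment of $\tau$ for which $P$ retains $z_\sigma$. Then $s_\tau(Px)-s_\sigma(x)$ is either zero or of the form $\phi(\tilde y)/(2n)$, where $\phi\in\Phi$ and $\tilde y$ is a truncation of $y^\sigma$. Hence $\|P\|\le2$.

Give $y^\tau_i$ the weight $a_i$ and $z_\tau$ the weight $1$. By Proposition~\ref{prop:seminorm}(iii), any set of weighted unit vectors of type $y$ has a signed sum of norm at most $6$. Any set of unit vectors of type $z$ has a signed sum of norm at most $1$: alternate the signs along each branch. By Lemma~\ref{lem:LSV}, the weighted basis of $Y_r$ has the CQP with $R=7$.

Now suppose that all $z_\tau$ vanish and all $y^\tau$ are odd. By Proposition~\ref{prop:seminorm}(ii) we can choose $\tau_1,\dots,\tau_{2n}$ successively with $\tau_{j+1}(y^{\tau|j})\ge r+1$. Thus $\|x\|\ge r+1$. So half the sum of the unit vectors of type $y$ is at distance at least $(r+1)/2$ from their integer combinations.

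Taking the $c_0$-sum over $r$, we obtain a basis of $(\sum_r\oplus Y_r)_0=c_0$ which has the CQP, and which loses it on multiplication by scalars tending to $1$.

Finally, let $X$ have a CQP basis. Then $c_0\hookrightarrow X$ by \cite[Theorem~6.1]{DOSZ}, so $X$ is isomorphic to $X\oplus_\infty c_0$ by Sobczyk's theorem. Interlace the given basis of $X$, on which we take $t_i=1$, with the basis of $c_0$ just constructed.
\end{proof}

\begin{corollary}
There is a basis which has the CQP and the NQP but has neither the SCQP nor the SNQP. Every space with a basis which contains $c_0$ has a CQP basis that fails the SCQP.
\end{corollary}

\begin{proof}
Combine the Instability Theorem with Remarks~\ref{rem:basic} and, for the second assertion, with the existence of CQP bases \cite[Theorem~4.1]{DOSZ}.
\end{proof}

\section{Finite-Dimensional Consequences and Questions}\label{sec:finite}

For a real matrix $A$, let $\operatorname{disc}(A)$ be the minimum of $\|A\vp\|_\infty$ over all sign vectors $\vp$. The \emph{hereditary discrepancy} $\operatorname{herdisc}(A)$ is the largest discrepancy of a matrix formed from a subset of the columns of $A$. It is known that attaching weights can spoil the sharp constant in a rounding theorem; see the recent counterexamples of B\'erczi, Liu, Reis and Tarnawski \cite{BLRT}. For general matrices no constant survives, even for weights close to one.

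\begin{corollary}
For every $r\in\N$ there are a real matrix $A$ with $2\cdot3^{8r^2}$ columns and a diagonal matrix $\Delta$ with diagonal entries in $[1-1/r,1]$ such that
$$\operatorname{herdisc}(A)\le6\qquad\text{and}\qquad\operatorname{disc}(A\Delta)\ge r+1.$$
\end{corollary}

\begin{proof}
The space $X_r$ of Section~\ref{sec:instability} has dimension $2\cdot3^{8r^2}$ and a polyhedral norm. So there is a matrix $A$ with $\|Ac\|_\infty=\|\sum c_ia_ie_i\|$ for all $c$. Take $\Delta=\operatorname{diag}(1/a_i)$.
\end{proof}

Next consider the symmetric convex bodies $K\subset\R^N$ such that
\begin{equation}\label{eq:cover}
\Z^I+(K\cap\R^I)=\R^I\qquad\text{for all }I\subseteq\{1,\dots,N\}.
\end{equation}
Let $\kappa(N)$ be the infimum of those $\kappa$ for which $\prod_{i=1}^ND_i+\kappa K=\R^N$ for every such $K$ and all $\frac12$-nets $D_1,\dots,D_N$. The part of \cite[Question~7.2(2)]{DOSZ} which corresponds to the SCQP asks whether $\kappa(N)$ is bounded.

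\begin{corollary}
There are absolute constants $c_1,c_2>0$ such that
$$c_1\sqrt{\log N}\le\kappa(N)\le c_2\log N\qquad(N\ge2).$$
\end{corollary}

\begin{proof}
Use coordinates with respect to the basis $(a_ie_i)$ of $X_r$. The body $K=6Ba(X_r)$ satisfies \eqref{eq:cover}, and the sets $D_i=a_i^{-1}\Z$ are $\frac12$-nets. By \eqref{eq:far}, $\kappa(2\cdot3^{8r^2})\ge(r+1)/12$. Taking products with $[-\frac12,\frac12]$ shows that $\kappa$ is nondecreasing, and $\kappa(1)=1$. The lower bound follows.

The upper bound is a consequence of a theorem of Dadush, Nikolov, Talwar and Tomczak-Jaegermann \cite{DNTT}. If a symmetric convex body $K'\subset\R^N$ satisfies $\operatorname{vol}_{|I|}(K'\cap\R^I)\ge1$ for all nonempty $I$, then each section $K'\cap\R^I$, dilated by $O(\log N)$, contains a point of $\{-1,1\}^I$. Let $K$ satisfy \eqref{eq:cover}, so that its coordinate sections have volume at least $1$. Given $x\in\R^N$, enclose each $x_i$ in an interval with endpoints in $D_i$ and length $l_i\in(0,3]$. The theorem applies to $K'=\{y\colon(l_iy_i)_i\in3K\}$. Lemma~\ref{lem:LSV}, applied to the vectors $l_ie_i$, now rounds each $x_i$ to an endpoint of its interval, with total error in $O(\log N)K$.
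\end{proof}

\begin{remark}
The remaining item of \cite[Problems~2.14]{DOSZ} asks whether the SCQP can be tested on the unit ball. It can. Let $0<\vp<1$, and suppose that $\mathcal F_{\overline D}((e_i)_{i\in I})$ is $\vp$-dense in $Ba([(e_i)_{i\in I}])$ for all finite $I$ and all $\delta$-nets $D_i$. Let $x\in[(e_i)_{i\in I}]$, and let $y=\sum_{i\in I}d_ie_i$, with $d_i\in D_i$, satisfy $\rho=\|x-y\|>1$. The sets $(D_i-d_i)/\rho$ are $\delta$-nets. Applying the hypothesis to them and to $(x-y)/\rho$ yields $y'\in\mathcal F_{\overline D}((e_i)_{i\in I})$ with $\|x-y'\|\le\vp\rho$. After finitely many repetitions the error is at most $1$.
\end{remark}

Our methods leave the following questions open.

\begin{problems}
(1) What is the order of growth of $\kappa(N)$?

(2) Does the CQP imply the \emph{neighborly} CQP of \cite[Remark~3.7]{DOSZ}, in which no coefficient may move by more than one step? By Lemma~\ref{lem:LSV}, the basis in part (a) of the Instability Theorem is neighborly, so even the neighborly CQP does not imply the SNQP.
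\end{problems}

\end{document}
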